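\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{defex}[lem]{Definition-Example}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rk}[lem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sbis}{\mathrm{sbis}}

\title{Frames of VB-groupoids as natural transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

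\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the correspondence, due to Cattafi and Garmendia, between VB-groupoids of rank $(l,k)$ and PB-groupoids with structural Lie 2-groupoid $\GL(l,k)$. It rests on one observation: the adapted frames of a VB-groupoid are exactly the linear natural transformations between functors from a model 2-vector space. The product of frames is then vertical composition, the action of $\GL(l,k)$ is horizontal composition, and their compatibility is the interchange law. The argument needs neither the fat groupoid nor a theorem on quotients of Lie groupoids.
\end{abstract}

\tableofcontents

\section{Introduction}

A vector bundle can be rebuilt from its frames, and a principal $\GL(k)$-bundle from its associated vector bundle. Cattafi and Garmendia \cite{CG} proved that this remains true when the base manifold is replaced by a Lie groupoid $\cG\tto M$, provided that $\GL(k)$ is replaced by a Lie 2-groupoid:
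\[
\left\{\begin{array}{c}\text{VB-groupoids of rank $(l,k)$}\\ \text{over $\cG$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{PB-groupoids over $\cG$ with}\\ \text{structural 2-groupoid $\GL(l,k)$}\end{array}\right\}.
\]
The purpose of this paper is to give a simpler proof of their theorem.

The harder direction goes from left to right. One selects certain frames of a VB-groupoid $E=(E_\cG\tto E_M)$, the \emph{$s$-bisection frames}, and has to show that they form a Lie groupoid on which $\GL(l,k)$ acts principally and compatibly with the product. We know of two treatments.
\begin{itemize}
\item In \cite{CG} the product is transported from an action groupoid of the \textbf{fat groupoid} of Gracia-Saz and Mehta \cite{GM}. The action and the smooth structure are obtained from a four-part lemma on changes of frame, which rests on block matrix computations. The opposite direction uses a theorem on quotients of Lie groupoids \cite[Theorem 2.4.6]{Mk}.
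\item Obster \cite{Ob} axiomatises the fat groupoid in the notion of \textbf{fat extension}, and shows that VB-groupoids and general linear PB-groupoids both correspond to fat extensions. He works with a slightly different structural 2-groupoid. He also extends the correspondence to non-invertible morphisms, which we do not discuss.
\end{itemize}

We start instead from the fact that the fibre of $E$ over a point $x\in M$ is itself a groupoid $E|_x$. A frame at $x$ should therefore be a \emph{functor}, namely a linear isomorphism onto $E|_x$ from a model groupoid $V_d$. There is one model for each linear map $d\colon\RR^l\to\RR^k$. An arrow between two such functors into $E$ should be a \emph{natural transformation}. This gives the following dictionary, in which $C$ denotes the core of $E$.
\begin{center}
\begin{tabular}{l|l}
pair of frames of $C_x$ and $(E_M)_x$ & linear isomorphism $V_d\to E|_x$\\
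$s$-bisection frame & linear natural transformation\\
product of frames & vertical composition\\
action of $\GL(l,k)$ & horizontal composition\\
compatibility of action and product & interchange law
\end{tabular}
\end{center}
Once the second line is proved, the groupoid axioms and the action axioms hold because they hold for all natural transformations.

Several ingredients are known. The description of 2-term complexes, chain maps and homotopies by linear categories, functors and transformations is due to Baez and Crans \cite{BC}. Del Hoyo and Stefani \cite[Section 5]{dHS} note that it embeds the general linear 2-groupoid into the 2-category of linear categories. Forming a higher principal bundle from the equivalences with a model fibre is a familiar idea in the theory of gerbes \cite{Br}. Associated VB-groupoids for Lie 2-groups appear in \cite[Section 6]{CC}. The statement, the two constructions and the two comparison maps are those of \cite{CG}. Our contribution is the identification of $s$-bisection frames with natural transformations, and the proof that results from it.

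\paragraph{Main results and structure of the paper}
Section 2 collects the definitions. In Section 3 we construct the \textbf{associated VB-groupoid} directly (Theorem \ref{thm:assoc}). Section 4 contains the \textbf{description of frames as natural transformations} (Lemma \ref{lem:key}), the resulting \textbf{PB-groupoid of frames} (Theorem \ref{thm:frames}), and the \textbf{correspondence} (Theorem \ref{thm:main}). Remarks \ref{rk:matrices}, \ref{rk:quotient} and \ref{rk:formulas} check that our objects are exactly those of \cite{CG}. Section 5 gives three examples. No result of \cite{CG} or \cite{Ob} is used in the proofs.

\paragraph{Notations and conventions}
In every groupoid we write $s$, $t$, $1_x$ and $a^{-1}$ for source, target, units and inverses. The product $a\circ b$ is defined when $s(a)=t(b)$. Composition of maps is written by juxtaposition. Isomorphisms of objects over $\cG$ cover the identity of $\cG$. Recall that a vector bundle map covering a submersion is a submersion if and only if it is fibrewise surjective.

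We use ordinary principal bundles with a structural Lie groupoid $K\tto X$ (see \cite[Section 5.7]{MM}). A right $K$-action on $P$ along $\mu\colon P\to X$, with an invariant surjective submersion $\Pi\colon P\to N$, is \textbf{principal} if any $p,p'$ in the same fibre satisfy $p'=p\cdot\delta(p,p')$ for a unique $\delta(p,p')\in K$, and the division map $\delta$ is smooth. Equivalently, the action is free and proper with quotient $N$. The following two standard facts are checked with local sections, as for groups.
\begin{itemize}
\item[(P1)] A smooth equivariant map of principal bundles covering $\id_N$ is a diffeomorphism.
\item[(P2)] For a representation $W\to X$ of $K$, the quotient $P[W]$ of $P\times_XW$ by the relation $[p\cdot\eta,\xi]=[p,\eta\cdot\xi]$ is a vector bundle over $N$, and $(p,\xi)\mapsto(p,[p,\xi])$ is an isomorphism of vector bundles $\mu^*W\to\Pi^*P[W]$.
\end{itemize}

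\section{Background on 2-categorical objects}

\subsection{Natural transformations}\label{sec:nat}

This material is classical \cite[Sections II.4--II.5]{ML}. For groupoids $\cA$ and $\cB$, the functors $\cA\to\cB$ and their natural transformations form a groupoid under \textbf{vertical composition}, $(\beta\circ\alpha)_v=\beta_v\circ\alpha_v$. Given $\alpha\colon p\Rightarrow q$ and an arrow $\xi\colon v\to v'$ of $\cA$, we denote the diagonal of the naturality square by
\begin{equation}\label{eq:hat}
\hat\alpha(\xi):=q(\xi)\circ\alpha_v=\alpha_{v'}\circ p(\xi)\ \colon\ p(v)\to q(v').
\end{equation}
For $\beta\colon q\Rightarrow r$ and $\zeta\colon v'\to v''$ we have
\begin{equation}\label{eq:ev}
\widehat{\beta\circ\alpha}\,(\zeta\circ\xi)=r(\zeta)\circ\beta_{v'}\circ\alpha_{v'}\circ p(\xi)=\hat\beta(\zeta)\circ\hat\alpha(\xi).
\end{equation}
If $\eta\colon f\Rightarrow f'$ is a transformation of functors $\cA'\to\cA$, the \textbf{horizontal composition} $\alpha*\eta\colon pf\Rightarrow qf'$ has components $(\alpha*\eta)_v=\hat\alpha(\eta_v)$. Equation \eqref{eq:ev} gives
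\begin{equation}\label{eq:int}
\widehat{\alpha*\eta}=\hat\alpha\,\hat\eta,\qquad\qquad(\beta\circ\alpha)*(\theta\circ\eta)=(\beta*\theta)\circ(\alpha*\eta).
\end{equation}
By the first identity $*$ is associative, and its units are the transformations $1_{\id}$. The second identity is the \textbf{interchange law}.

\subsection{VB-groupoids and 2-vector spaces}

\begin{defn}
A \textbf{VB-groupoid of rank $(l,k)$} over $\cG\tto M$ is a Lie groupoid $E=(E_\cG\tto E_M)$, where $E_\cG\to\cG$ and $E_M\to M$ are vector bundles of ranks $l+k$ and $k$, whose structure maps are vector bundle maps covering those of $\cG$.
\end{defn}

We write $E_g$ and $E_x$ for the fibres over $g\in\cG$ and $x\in M$. The source and target of $E$ are submersions, so they are fibrewise surjective. The \textbf{core} is the rank $l$ bundle $C\to M$ with $C_x=\ker(s\colon E_{1_x}\to E_x)$, and we put $\rho=t|_C$. For $g\colon x\to y$, the map
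\begin{equation}\label{eq:transl}
C_y\to\ker(s|_{E_g}),\qquad c\mapsto c\circ0_g,
\end{equation}
is a linear isomorphism, with inverse $e\mapsto e\circ 0_{g^{-1}}$.

A \textbf{2-vector space} \cite{BC} is a VB-groupoid over a point. A \textbf{linear isomorphism} of 2-vector spaces is a functor which is linear and bijective on objects and on arrows. Each $x\in M$ gives a 2-vector space $E|_x:=(E_{1_x}\tto E_x)$, which is a subgroupoid of $E$.

\begin{defex}
For $d\in\Hom(\RR^l,\RR^k)$, let $V_d$ be the 2-vector space $\RR^l\times\RR^k\tto\RR^k$ with
\[
(w,v)\colon v\to v+dw,\qquad (w',v+dw)\circ(w,v)=(w'+w,v).
\]
The $V_d$ are the fibres of the \textbf{canonical VB-groupoid} $\RR^{(l,k)}$, which consists of trivial bundles over the unit groupoid of $\Hom(\RR^l,\RR^k)$.
\end{defex}

\begin{lem}\label{lem:obj}
The linear isomorphisms $p\colon V_d\to E|_x$, with $d$ arbitrary, correspond bijectively to the pairs of frames $p^c\colon\RR^l\to C_x$ and $p^b\colon\RR^k\to E_x$, through
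\[
p(v)=p^bv,\qquad p(w,v)=p^cw+1_{p^bv},\qquad d=(p^b)^{-1}\rho\,p^c.
\]
\end{lem}

\begin{proof}
Since $E_{1_x}$ is the direct sum of $C_x$ and the space of units, the first two formulas describe all pairs of linear bijections commuting with sources and units. Such a pair commutes with targets if and only if $\rho p^c=p^bd$. It then preserves products, because in any 2-vector space
\[
\zeta\circ\xi=(\zeta-1_v)\circ 1_0+1_v\circ\xi=\zeta+\xi-1_v,\qquad v=s(\zeta)=t(\xi).\qedhere
\]
\end{proof}

\subsection{The general linear 2-groupoid}

A (strict) \textbf{Lie 2-groupoid} $\cH$ is a 2-category with manifolds $\cH_0,\cH_1,\cH_2$ of objects, arrows and 2-arrows, such that $\cH_1\tto\cH_0$, $\cH_2\tto\cH_0$ and $\cH_2\tto\cH_1$ are Lie groupoids. On $\cH_2$, the symbols $s$, $t$, $1$ and $\circ$ refer to the vertical structure $\cH_2\tto\cH_1$.

\begin{defn}\label{def:GL}
The objects of the \textbf{general linear 2-groupoid} $\GL(l,k)$ are the maps $d\in\Hom(\RR^l,\RR^k)$. Its arrows $d'\to d$ are the linear isomorphisms $V_{d'}\to V_d$. Its 2-arrows are the natural transformations $\eta$ between them such that $v\mapsto\eta_v$ is linear.
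\end{defn}

\begin{rk}[coordinates]\label{rk:matrices}
By Lemma \ref{lem:obj}, an arrow is a triple $(d,A,B)$ with $A\in\GL(l)$ and $B\in\GL(k)$. It is the functor $(w,v)\mapsto(Aw,Bv)$, and $d'=B^{-1}dA$. A 2-arrow $\eta\colon(d,A_0,B)\Rightarrow(d,A,B_1)$ has components $\eta_v=(JBv,Bv)$ for a unique $J\colon\RR^k\to\RR^l$. These have the correct targets when $B_1=(I+dJ)B$. Naturality reads
\[
(Aw+JBv,\,Bv)=(A_0w+JB(v+d'w),\,Bv),
\]
that is, $A=(I+Jd)A_0$. Conversely, two triples related in this way have the same $d'$, since $(I+dJ)d=d(I+Jd)$. So $\eta\mapsto(d,\hat\eta)$ identifies $\GL(l,k)_2$ with the manifold of pairs
\[
\left(d,\begin{pmatrix}A&JB\\0&B\end{pmatrix}\right),\qquad A,\ B,\ I+Jd,\ I+dJ\ \text{ invertible}.
\]
Horizontal composition multiplies the matrices, and vertical composition adds the upper right blocks. This is the definition of $\GL(l,k)$ in \cite{CG}; see also \cite{BO,dHS}. It is a Lie 2-groupoid: in the coordinates $(d,A_0,B,J)$ all structure maps are rational, and the vertical source and the horizontal target are projections.
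\end{rk}

\section{From PB-groupoids to VB-groupoids}

\subsection{2-Actions and PB-groupoids}

The following notions come from \cite[Section 3]{CG}.

\begin{defn}\label{def:PB}
A right \textbf{2-action} of $\cH$ on a Lie groupoid $P=(P_\cG\tto P_M)$ consists of right actions of $\cH_2\tto\cH_0$ on $P_\cG$ and of $\cH_1\tto\cH_0$ on $P_M$. Their moment maps must satisfy $\mu(a)=\mu(sa)=\mu(ta)$, and the action maps must form a groupoid morphism:
\[
s(a\cdot\eta)=s(a)\cdot s(\eta),\qquad t(a\cdot\eta)=t(a)\cdot t(\eta),\qquad (a\circ b)\cdot(\eta\circ\theta)=(a\cdot\eta)\circ(b\cdot\theta).
\]
A \textbf{PB-groupoid} over $\cG$ with structural 2-groupoid $\cH$ is a Lie groupoid morphism $\Pi\colon P\to\cG$ with a 2-action which makes $P_\cG\to\cG$ and $P_M\to M$ principal bundles. Isomorphisms of PB-groupoids are equivariant isomorphisms of Lie groupoids.

A \textbf{2-representation} of $\cH$ is a VB-groupoid $W=(W_2\tto W_1)$ over the unit groupoid of $\cH_0$, with a fibrewise linear left 2-action of $\cH$ along the bundle projections.
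\end{defn}

The last notion is the form in which the ``2-anchored representations'' of \cite{CG} enter the associated bundle construction. By \eqref{eq:hat}--\eqref{eq:int}, the formulas $f\cdot v=f(v)$ and $\eta\cdot\xi=\hat\eta(\xi)$ define a 2-representation of $\GL(l,k)$ on $\RR^{(l,k)}$, called the \textbf{canonical} one.

\begin{lem}\label{lem:lift}
Let $P$ be a PB-groupoid over $\cG$. Every composable string $(g_1,\dots,g_n)$ in $\cG$ lifts to a composable string in $P$. Locally, the lift can be chosen to depend smoothly on the string.
\end{lem}

\begin{proof}
Lift each $g_i$ to some $a_i$ by a local section of $\Pi$. For $i=2,\dots,n$ in turn, replace $a_i$ by $a_i\cdot1_f$, where $f=\delta(ta_i,sa_{i-1})\in\cH_1$. The new arrow lies over $g_i$ and has target $sa_{i-1}$.
\end{proof}

\begin{rk}\label{rk:quotient}
The same correction moves the target of a lift smoothly to any prescribed point of its fibre. Thus $\Pi$ is a fibration and identifies $\cG$ with the quotient groupoid $P/\cH$, which is how Definition \ref{def:PB} is phrased in \cite{CG}.
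\end{rk}

\subsection{The associated VB-groupoid}

\begin{thm}\label{thm:assoc}
Let $P$ be a PB-groupoid over $\cG$ with structural 2-groupoid $\cH$, and let $W$ be a 2-representation of $\cH$ of rank $(l,k)$. Then $P[W]:=(P_\cG[W_2]\tto P_M[W_1])$ is a VB-groupoid of rank $(l,k)$ over $\cG$, with
\[
s[a,\xi]=[sa,s\xi],\qquad t[a,\xi]=[ta,t\xi],\qquad 1_{[p,v]}=[1_p,1_v],\qquad [a,\xi]^{-1}=[a^{-1},\xi^{-1}],
\]
and
\begin{equation}\label{eq:prod}
[a,\zeta]\circ[b,\xi]=[a\circ b,\zeta\circ\xi]\qquad\text{whenever $sa=tb$ and $s\zeta=t\xi$.}
\end{equation}
\end{thm}

\begin{proof}
The first four maps are well defined because both actions are groupoid morphisms. By (P2) they are vector bundle maps, between bundles of the required ranks. The maps $s$ and $t$ are fibrewise surjective and cover submersions, so they are submersions.

Let $(e,e')$ be a pair over $(g,h)$ with $se=te'$. Choose a composable lift $(a,b)$ of $(g,h)$ by Lemma \ref{lem:lift}. By (P2), $e=[a,\zeta]$ and $e'=[b,\xi]$ for unique $\zeta,\xi$, and $se=te'$ gives $s\zeta=t\xi$. So \eqref{eq:prod} applies to $(e,e')$.

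Any other composable lift has the form $(a\cdot\eta,b\cdot\theta)$, where $s\eta=t\theta$ because $\cH_1$ acts freely. If $e=[a\cdot\eta,\zeta']$ and $e'=[b\cdot\theta,\xi']$, then $\zeta=\eta\cdot\zeta'$ and $\xi=\theta\cdot\xi'$. Hence
\[
[(a\cdot\eta)\circ(b\cdot\theta),\ \zeta'\circ\xi']=[a\circ b,\ (\eta\circ\theta)\cdot(\zeta'\circ\xi')]=[a\circ b,\ \zeta\circ\xi],
\]
and the product is well defined. It is linear over each $(g,h)$, and it is smooth because $(a,b)$ can locally be chosen smoothly. The groupoid axioms follow entry by entry from those of $P$ and $W$; for associativity, use a composable lift of three arrows.
\end{proof}

\section{From VB-groupoids to PB-groupoids}

Throughout this section, $E$ is a VB-groupoid of rank $(l,k)$ over $\cG\tto M$.

\subsection{Adapted frames as natural transformations}

\begin{defn}\label{def:F}
The objects of the \textbf{frame groupoid} $\cF(E)$ are the linear isomorphisms $p\colon V_d\to E|_x$, for all $d$ and $x$, regarded as functors $V_d\to E$. Its arrows are the natural transformations $\alpha\colon p\Rightarrow q$, between objects with the same $d$, such that $v\mapsto\alpha_v$ is a linear map into a single fibre $E_g$. We set
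\[
\Pi(p)=x,\qquad\Pi(\alpha)=g,\qquad\mu(p)=\mu(\alpha)=d.
\]
\end{defn}

The structure maps of $E$ are linear and cover those of $\cG$. Therefore $\cF(E)$ is a groupoid under vertical composition, and $\Pi\colon\cF(E)\to\cG$ is a morphism. By Lemma \ref{lem:obj}, the set of objects is $\Fr(C)\times_M\Fr(E_M)$. We now identify the arrows.

\begin{defn}[\cite{CG}]
An \textbf{$s$-bisection frame} at $g\colon x\to y$ is a linear isomorphism $\phi\colon\RR^l\times\RR^k\to E_g$ which maps $\RR^l\times0$ into $\ker s$, and $0\times\RR^k$ onto a common complement of $\ker s$ and $\ker t$. The set of these frames is denoted by $\Fr^{\sbis}(E_\cG)$.
\end{defn}

Equivalently, $\phi(w,v)=\phi^cw+\phi^bv$ is a linear map into $E_g$ such that
\begin{equation}\label{eq:three}
\phi^c\colon\RR^l\to\ker(s|_{E_g}),\qquad s\phi^b\colon\RR^k\to E_x,\qquad t\phi^b\colon\RR^k\to E_y
\end{equation}
are isomorphisms.

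\begin{lem}\label{lem:key}
The map $\alpha\mapsto\hat\alpha$ is a bijection from the arrows of $\cF(E)$ over $g\colon x\to y$ to the $s$-bisection frames at $g$.
\end{lem}

\begin{proof}
For $\alpha\colon p\Rightarrow q$, linearity of the product gives
\begin{equation}\label{eq:forward}
\hat\alpha(w,v)=(q^cw+1_{q^bv})\circ(0_g+\alpha_v)=(q^cw)\circ0_g+\alpha_v.
\end{equation}
This is an $s$-bisection frame, by \eqref{eq:transl} and because $s\alpha_v=p^bv$ and $t\alpha_v=q^bv$.

Conversely, let $\phi$ be an $s$-bisection frame. By \eqref{eq:forward} and naturality, $\hat\alpha=\phi$ forces
\begin{equation}\label{eq:back}
\alpha_v=\phi^bv,\qquad q^b=t\phi^b,\qquad q^cw=(\phi^cw)\circ0_{g^{-1}},\qquad p(\xi)=\alpha_{t\xi}^{-1}\circ q(\xi)\circ\alpha_{s\xi}.
\end{equation}
Take these formulas as definitions. By Lemma \ref{lem:obj}, the frames $q^c,q^b$ determine $d$ and a linear isomorphism $q\colon V_d\to E|_y$. Its conjugate $p$ is a linear functor $V_d\to E|_x$, and $\alpha\colon p\Rightarrow q$ is natural by construction. The functor $p$ is fully faithful because $q$ is, and on objects it is the bijection $s\phi^b$. So $p$ is a linear isomorphism, $\alpha$ is an arrow of $\cF(E)$, and $\hat\alpha=\phi$ by \eqref{eq:forward}.
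\end{proof}

\subsection{The PB-groupoid of frames}

\begin{thm}\label{thm:frames}
The frame groupoid
\[
\cF(E)=\big(\Fr^{\sbis}(E_\cG)\tto\Fr(C)\times_M\Fr(E_M)\big)
\]
is a PB-groupoid over $\cG$ with structural 2-groupoid $\GL(l,k)$, which acts along $\mu$ by $p\cdot f=pf$ and $\alpha\cdot\eta=\alpha*\eta$.
\end{thm}

\begin{proof}
\emph{Smooth structure.} By \eqref{eq:three}, $\Fr^{\sbis}(E_\cG)$ is open in the vector bundle
\[
\Hom(\RR^l,\ker s)\oplus\Hom(\RR^k,E_\cG)\longrightarrow\cG.
\]
So it is an embedded submanifold of $\Fr(E_\cG)$, and $\Pi$ is a submersion. In each fibre it is the set where three determinants do not vanish. Each of them is a non-zero polynomial, as $s$ and $t$ are fibrewise surjective. Their product is then non-zero as well, so $\Pi$ is surjective.

By \eqref{eq:forward} and \eqref{eq:back}, the frame $\hat\alpha$ and the data $(d,p,q,v\mapsto\alpha_v)$ depend smoothly on each other. Hence $\mu$ and all structure maps of $\cF(E)$ are smooth. By \eqref{eq:back}, the target map $\phi\mapsto(q^c,q^b)$ is the restriction to open sets of a fibrewise surjective vector bundle map covering $t\colon\cG\to M$. So the target is a submersion, and by inversion so is the source.

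\emph{2-Action.} The components $\hat\alpha(\eta_v)$ of $\alpha*\eta$ are linear in $v$ and lie over $\Pi(\alpha)$. Thus $\alpha*\eta$ is an arrow of $\cF(E)$ over $\Pi(\alpha)$. The axioms of a 2-action are the properties of $*$ listed in Section \ref{sec:nat}. The action is smooth because $\widehat{\alpha*\eta}=\hat\alpha\hat\eta$.

\emph{Principality.} On objects, the division map is $\delta(p,p')=p^{-1}p'$. Let $\alpha\colon p\Rightarrow q$ and $\beta\colon p'\Rightarrow q'$ lie over the same $g\colon x\to y$, and put $f=p^{-1}p'$. A 2-arrow $\eta$ satisfies $\alpha*\eta=\beta$ if and only if it goes from $f$ to $q^{-1}q'$ and $q(\eta_v)\circ\alpha_{f(v)}=\beta_v$, that is,
\[
\eta_v=q^{-1}\big(\beta_v\circ\alpha_{f(v)}^{-1}\big).
\]
This formula does define such a 2-arrow. Indeed, the arrows $\beta_v\circ\alpha_{f(v)}^{-1}$ are the components of the composite $qf\Rightarrow pf=p'\Rightarrow q'$. They are linear in $v$, and they lie over $g\circ g^{-1}=1_y$, hence in the domain $E|_y$ of $q^{-1}$. Finally, in the coordinates of Remark \ref{rk:matrices} the division map is $(\alpha,\beta)\mapsto(\mu(\alpha),\hat\alpha^{-1}\hat\beta)$, which is smooth.
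\end{proof}

\begin{rk}[explicit formulas]\label{rk:formulas}
In terms of frames, the target of $\cF(E)$ is given by \eqref{eq:back}, the units and $\mu$ by Lemma \ref{lem:obj}, and the action by right multiplication with the matrix $\hat\eta$. Let $\phi$ and $\psi$ be composable frames at $g$ and $h$. By \eqref{eq:forward}, their product is
\[
(w,v)\mapsto\phi(w,0)\circ0_h+\phi(0,v)\circ\psi(0,v).
\]
By \eqref{eq:ev}, the groupoid inverse of $\phi$ sends $\xi=(w,v)$ to $\phi(\xi^{-1})^{-1}=\phi(-w,v+dw)^{-1}$. The source of $\phi$ is the target of this inverse, so $p^cw=\phi(-w,dw)^{-1}\circ0_g$ and $p^b=s\phi^b$. These are the formulas of \cite[Section 4]{CG}. Thus $\cF(E)$ is the $s$-bisection frame bundle defined there, with the same PB-groupoid structure.
\end{rk}

\subsection{The correspondence}

\begin{thm}[Cattafi--Garmendia]\label{thm:main}
Let $\cG\tto M$ be a Lie groupoid. The constructions $E\mapsto\cF(E)$ and $P\mapsto P[\RR^{(l,k)}]$ induce mutually inverse bijections between the isomorphism classes of
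\begin{itemize}
\item VB-groupoids $E$ of rank $(l,k)$ over $\cG$;
\item PB-groupoids $P$ over $\cG$ with structural 2-groupoid $\GL(l,k)$.
\end{itemize}
In fact, there are canonical isomorphisms $\cF(E)[\RR^{(l,k)}]\cong E$ and $P\cong\cF(P[\RR^{(l,k)}])$.
\end{thm}

\begin{proof}
Both constructions send isomorphisms to isomorphisms, so it suffices to prove the last assertion.

Define $\ev\colon\cF(E)[\RR^{(l,k)}]\to E$ by
\[
\ev[p,v]=p(v),\qquad \ev[\alpha,\xi]=\hat\alpha(\xi).
\]
It is well defined by \eqref{eq:int}, and it is a groupoid morphism by \eqref{eq:hat}, \eqref{eq:ev} and \eqref{eq:prod}. Since $p^b$ and $\hat\alpha$ are frames, (P2) shows that it is a vector bundle isomorphism on objects and on arrows.

Now let $P$ be a PB-groupoid and put $E=P[\RR^{(l,k)}]$. For $p\in P_M$ over $x$, the formulas $v\mapsto[p,v]$ and $\xi\mapsto[1_p,\xi]$ define a linear isomorphism $\iota(p)\colon V_{\mu(p)}\to E|_x$, by (P2) and Theorem \ref{thm:assoc}. For an arrow $a\colon p\to q$ of $P$, set $\iota(a)_v=[a,1_v]$. If $\xi\colon v\to v'$, then \eqref{eq:prod} gives
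\[
[1_q,\xi]\circ[a,1_v]=[a,\xi]=[a,1_{v'}]\circ[1_p,\xi].
\]
So $\iota(a)\colon\iota(p)\Rightarrow\iota(q)$ is an arrow of $\cF(E)$ over $\Pi(a)$, and its frame is $\xi\mapsto[a,\xi]$. In particular, $\iota\colon P\to\cF(E)$ is smooth and preserves $\mu$. It is a groupoid morphism because $[a\circ b,1_v]=[a,1_v]\circ[b,1_v]$. It is equivariant on arrows because $[a\cdot\eta,\xi]=[a,\hat\eta(\xi)]$, and hence on objects by restriction to units. By (P1), applied to objects and to arrows, $\iota$ is an isomorphism.
\end{proof}

\section{Examples}

\begin{ex}[canonical VB-groupoid]
For $E=\RR^{(l,k)}$, Definition \ref{def:F} reduces to Definition \ref{def:GL}. So the frame groupoid is $\GL(l,k)_2\tto\GL(l,k)_1$, with $\GL(l,k)$ acting on itself.
\end{ex}

\begin{ex}[trivial core]
If $l=0$, the only model is the unit groupoid of $\RR^k$, and naturality is an empty condition. Every frame $\phi$ of $E_\cG$ is then an arrow $s\phi\Rightarrow t\phi$, and $\cF(E)=(\Fr(E_\cG)\tto\Fr(E_M))$.
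\end{ex}

\begin{ex}[trivial base]
If $k=0$, the only model is the group $\RR^l$. An arrow $p\Rightarrow q$ over $g$ has the single component $0_g$, and naturality says that $q^cw=0_g\circ(p^cw)\circ0_{g^{-1}}$. For the tangent groupoid of a Lie group $G$ this reads $q^c=\mathrm{Ad}_g\,p^c$. Thus $\cF(TG)$ is the action groupoid of the adjoint action of $G$ on the frames of its Lie algebra.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BC} J.~C. Baez and A.~S. Crans, \emph{Higher-dimensional algebra VI: Lie 2-algebras}, Theory Appl. Categ. \textbf{12} (2004).

\bibitem{BO} O. Brahic and C. Ortiz, \emph{Integration of 2-term representations up to homotopy via 2-functors}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem{Br} L. Breen, \emph{Bitorseurs et cohomologie non ab\'elienne}, in: The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990.

\bibitem{CG} F. Cattafi and A. Garmendia, \emph{PB-groupoids vs VB-groupoids}, Rev. Mat. Iberoam., doi:10.4171/RMI/1580; arXiv:2406.06259.

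\bibitem{CC} S. Chatterjee and A. Chaudhuri, \emph{Parallel transport on a Lie 2-group bundle over a Lie groupoid along Haefliger paths}, arXiv:2309.05355.

\bibitem{GM} A. Gracia-Saz and R.~A. Mehta, \emph{VB-groupoids and representation theory of Lie groupoids}, J. Symplectic Geom. \textbf{15} (2017).

\bibitem{dHS} M. del Hoyo and D. Stefani, \emph{The general linear 2-groupoid}, Pacific J. Math. \textbf{298} (2019); arXiv:1706.07152.

\bibitem{Mk} K.~C.~H. Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, Cambridge University Press, 2005.

\bibitem{ML} S. Mac Lane, \emph{Categories for the working mathematician}, 2nd ed., Springer, 1998.

\bibitem{MM} I. Moerdijk and J. Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem{Ob} L. Obster, \emph{Fat Lie theory}, arXiv:2603.08176.

\end{thebibliography}

\end{document}
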